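\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{Int}

\title[Maximal resolvability of L-generated spaces]{On the maximal resolvability of Lindel\"of-generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is {\em Lindel\"of-generated} if its Lindel\"of subspaces determine its topology.
We prove in ZFC that a Lindel\"of-generated regular space $X$ with $|X|=\Delta(X)=\lambda>\omega$ is maximally resolvable in each of the following cases:
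\begin{enumerate}[(1)]
\item $\lambda$ is regular;
\item $\lambda>\beth_\omega$;
\item $\lambda=\aleph_\omega$.
\end{enumerate}
So if $\aleph_\omega$ is a strong limit, then all Lindel\"of-generated regular spaces of uncountable dispersion character are maximally resolvable.

Juh\'asz, Soukup and Szentmikl\'ossy obtained maximal resolvability for $\lambda=\omega_1$, and $\omega$-resolvability in general. For $\lambda$ of countable cofinality, (2) and (3) are new even for Lindel\"of spaces.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A space $X$ is {\em $\kappa$-resolvable} if it has $\kappa$ disjoint dense subsets. It is {\em maximally resolvable} if it is $\Delta(X)$-resolvable, where the dispersion character $\Delta(X)$ is the least size of a non-empty open set.

\begin{definition}
$X$ is {\em Lindel\"of-generated} if a set $A\subs X$ is closed whenever $A\cap L$ is closed in $L$ for every Lindel\"of subspace $L$ of $X$.
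\end{definition}

Filatova \cite{F}, answering a question of Malykhin, showed that regular Lindel\"of spaces with $\Delta(X)>\omega$ are 2-resolvable. Pavlov \cite{Pa} had proved $\omega$-resolvability when $\Delta(X)>\omega_1$. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz1} proved it whenever $\Delta(X)>\omega$, and asked if these spaces are maximally resolvable. After Filatova and Osipov \cite{FO} had obtained 2-resolvability for Lindel\"of-generated spaces, the following was established.

\begin{theorem}[Juh\'asz, Soukup and Szentmikl\'ossy, \cite{JSSz2}]\label{tm:jss}
Let $X$ be a Lindel\"of-generated regular space with $\Delta(X)>\omega$. Then $X$ is $\omega$-resolvable, and if $|X|=\omega_1$ then it is $\omega_1$-resolvable.
\end{theorem}

Lipin \cite{L1} later proved that a regular Lindel\"of space with $|X|=\Delta(X)=\lambda$ is maximally resolvable if $\cf(\lambda)>\omega$. He pointed out that for $\lambda>\cf(\lambda)=\omega$ even $\omega_1$-resolvability was unknown. His recent paper \cite{L2} treats the parallel problem for countably compact spaces. Our main result is this.

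\begin{theorem}\label{tm:main}
A Lindel\"of-generated regular space $X$ with $|X|=\Delta(X)=\lambda>\omega$ is $\lambda$-resolvable if $\lambda$ is regular, or $\lambda>\beth_\omega$, or $\lambda=\aleph_\omega$.
\end{theorem}

A space $Y$ is {\em isodyne} if $|Y|=\Delta(Y)$. The isodyne open sets form a $\pi$-base in any space, and open subspaces of Lindel\"of-generated regular spaces are Lindel\"of-generated. So Theorem \ref{tm:el} below yields the following.

\begin{corollary}
Let $X$ be a Lindel\"of-generated regular space with $\Delta(X)>\omega$. If $|X|<\aleph_{\omega+\omega}$ or $\Delta(X)>\beth_\omega$, then $X$ is maximally resolvable. If $\aleph_\omega$ is a strong limit, then this holds with no restriction on $|X|$ and $\Delta(X)$.
\end{corollary}

This falls short of a full ZFC answer to the question of \cite{JSSz1}: for singular $\lambda$ with $\aleph_\omega<\lambda\le\beth_\omega$ we need the arithmetic assumption of Theorem \ref{tm:sing}. Also, the first half of Theorem \ref{tm:jss} is proved in \cite{JSSz2} for all (countable extent)-generated spaces, and our arguments do not cover that wider class.

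\medskip

From now on all spaces are regular and $T_1$, except for one auxiliary topology in Lemma \ref{lm:B}. As in \cite{JSSz2}, $\tau^+(X)$ is the family of non-empty open sets and $A^\circ$ is the set of complete accumulation points of $A$. We put
\[
\Delta(x,A)=\min\{|U\cap A|:x\in U\in\tau^+(X)\},\qquad
\cl_\sigma(A)=\bigcup\{\overline T:T\in[A]^{\le\sigma}\}.
\]
When we say that a space has a $\kappa$-resolvable subspace, we mean a non-empty one. Recall that a subset of a Lindel\"of space $L$ whose size is regular and uncountable has a complete accumulation point in $L$. We write $\mc D(\rho,\theta)$ for the least size of a family that is {\em dense} in $[\rho]^\theta$, that is, a subfamily having a member inside every element of $[\rho]^\theta$.

We shall need the following known facts.

\begin{theorem}[El'kin, \cite{El}]\label{tm:el}
If every $U\in\tau^+(X)$ has a $\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable. In particular, any union of $\kappa$-resolvable subspaces is $\kappa$-resolvable.
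\end{theorem}

\begin{theorem}[Bhaskara Rao, \cite{BR}]\label{tm:rao}
If $\cf(\lambda)=\omega$ and $X$ is $\mu$-resolvable for all $\mu<\lambda$, then $X$ is $\lambda$-resolvable.
\end{theorem}

\begin{theorem}[Shelah's revised GCH, \cite{Sh2}]\label{tm:rgch}
For every $\rho\ge\beth_\omega$ there are $\sigma<\beth_\omega$ and a family of $\rho$ sets such that each subset of $\rho$ of size $<\beth_\omega$ is the union of fewer than $\sigma$ of them. Hence $\mc D(\rho,\theta)\le\rho$ for all large enough regular $\theta<\beth_\omega$.
\end{theorem}

The next lemma is a standard argument, cf.\ \cite{Py,Pa,L1}. For $|X|=\lambda>\omega$, let $T(X)$ be the set of points $x$ for which there is an infinite $\sigma_x<\lambda$ with $x\in\cl_{\sigma_x}(X\setm R)$ for all $R\in[X]^{<\lambda}$.

\begin{lemma}\label{lm:T}
There are $\lambda$ disjoint subsets of $X$, each having $T(X)$ in its closure.
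\end{lemma}

\begin{proof}
Assign distinct stages $\alpha(x,i)\in[\sigma_x,\lambda)$ to the pairs $(x,i)\in T(X)\times\lambda$. At stage $\alpha=\alpha(x,i)$ at most $|\alpha|$ points have been used. So we may put into the $i$-th set at most $\sigma_x$ unused points having $x$ in their closure.
\end{proof}

\begin{lemma}\label{lm:two}
Let $O\in\tau^+(X)$ and let $c^0,c^1$ be partial maps on $X$. If on each $U\in\tau^+(O)$ one of them takes all values below $\mu$, then $X$ has a $\mu$-resolvable subspace.
\end{lemma}

\begin{proof}
If $c^0$ fails on some $U$, then $c^1$ works on all members of $\tau^+(U)$.
\end{proof}

\section{Spaces of regular cardinality}

We begin with the easiest of the three cases. In this section $\kappa$ is an uncountable regular cardinal.

\begin{theorem}\label{tm:reg}
If $X$ is Lindel\"of-generated and $|X|=\Delta(X)=\kappa$, then $X$ is $\kappa$-resolvable.
\end{theorem}

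For Lindel\"of $X$ this is in \cite{L1}. We give a different argument, which will be used again in Section 4. It is akin to the use of intervals in \cite{RS}.

Let $\mc G_\kappa$ be the set of all $g:\kappa\to\kappa$ with $g(\delta)\ge\delta$ for every $\delta$. For $g,g'\in\mc G_\kappa$ we say that $R\subs\kappa$ {\em hits} $(g,g')$ if $R$ meets $[g(\delta),g'(\delta))$ for stationarily many $\delta$. Equivalently, $R$ is unbounded and $g'(\delta)>\min(R\setm g(\delta))$ on a stationary set.

Given a partial map $h$ from $X$ to $\kappa$, let $C_h(g,g')$ be the closed set of those $x$ for which $h[U]$ hits $(g,g')$ for every neighbourhood $U$ of $x$. A countable union of sets not hitting $(g,g')$ does not hit it either. Hence
\begin{equation}\label{eq:hit}
\text{if $L$ is Lindel\"of and $h[L]$ hits $(g,g')$, then $L\cap C_h(g,g')\ne\emptyset$.}
\end{equation}

\begin{lemma}\label{lm:int}
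Let $\mc R$ be a family of subsets of $\kappa$. Assume that for each $g\in\mc G_\kappa$ there is $g'$ such that all members of $\mc R$ hit $(g,g')$. Then some $c:\kappa\to\kappa$ takes every value $\kappa$ times on every $R\in\mc R$.
\end{lemma}

\begin{proof}
Choose $g_i\in\mc G_\kappa$ for $i<\kappa$, pointwise non-decreasing in $i$, so that every $R\in\mc R$ hits every $(g_i,g_{i+1})$. Let $E$ be a club closed under $\delta\mapsto g_{\delta+1}(\delta)$. The intervals $[g_i(\delta),g_{i+1}(\delta))$ with $i\le\delta\in E$ are pairwise disjoint. Let $c$ have value $i$ on such an interval.
\end{proof}

\begin{lemma}\label{lm:col}
For each $A\in[X]^\kappa$ there is $c:A\to\kappa$ that takes every value $\kappa$ times on each open set including a Lindel\"of subspace of $A$ of size $\kappa$.
\end{lemma}

\begin{proof}
Let $h:A\to\kappa$ be a bijection and $g\in\mc G_\kappa$. For each $x\in A$ pick, if possible, $g_x$ with $x\in C_h(g,g_x)$. Let $g'$ eventually dominate all the $g_x$. By \eqref{eq:hit}, every Lindel\"of $L\in[A]^\kappa$ contains a point for which $g_x$ is defined, so $L$ meets $C_h(g,g')$. Thus Lemma \ref{lm:int} applies to the sets $h[U]$, where $U$ is open and includes such an $L$.
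\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:reg}]
By Theorem \ref{tm:el} it is enough to find a $\kappa$-resolvable subspace. By Lemma \ref{lm:col} we may assume, passing to an open subspace, that all Lindel\"of subspaces of $X$ have size $<\kappa$. For $R\in[X]^{<\kappa}$, the dense set $\bigcup\{\overline T:T\in[X\setm R]^{<\kappa}\}$ includes the closure of each of its subsets of size $<\kappa$. It is therefore closed, and equal to $X$. So a recursion of length $\kappa$ gives disjoint sets $T_{x,i}\in[X]^{<\kappa}$, for $x\in X$ and $i<\kappa$, with $x\in\overline{T_{x,i}}$. The sets $\bigcup_xT_{x,i}$ are disjoint and dense.
\end{proof}

\section{Spaces of singular cardinality}

Throughout this section $\lambda$ is singular and $|X|=\lambda$.

\begin{theorem}\label{tm:sing}
Assume that there is $\chi<\lambda$ such that for every cardinal $\rho\in[\chi,\lambda)$ we have $\mc D(\rho,\theta)\le\rho$ for some uncountable regular $\theta\le\chi$. If $X$ is Lindel\"of-generated and $\Delta(X)=\lambda$, then $X$ is $\lambda$-resolvable.
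\end{theorem}

By Theorem \ref{tm:rgch} the assumption holds whenever $\lambda>\beth_\omega$.

The proof rests on the dichotomy of Lemma \ref{lm:dich}. Either the open sets have large traces on a few sets of regular size, which we then colour one by one, or we obtain a large point-finite family.

\begin{definition}
A set $\Gamma\subs\lambda$ of uncountable regular cardinals is {\em sparse} if $|\Gamma\cap\kappa|<\kappa$ for every uncountable regular $\kappa$. A {\em sparse system} is a sequence $\langle A_\kappa:\kappa\in\Gamma\rangle$ with $\Gamma$ sparse and $A_\kappa\in[X]^\kappa$.
\end{definition}

\begin{lemma}\label{lm:glue}
Let $\mu\le\lambda$ and $O\in\tau^+(X)$, and let $c^0_\kappa,c^1_\kappa$ be maps on the members $A_\kappa$ of a sparse system. Assume that for each $U\in\tau^+(O)$ there are cofinally many $\kappa<\lambda$ such that $c^0_\kappa$ or $c^1_\kappa$ takes every value below $\min(\kappa,\mu)$ $\kappa$ times on $U$. Then $X$ has a $\mu$-resolvable subspace.
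\end{lemma}

\begin{proof}
Put $c^l(y)=c^l_\kappa(y)$ for the least $\kappa$ with $y\in A_\kappa$. By sparseness $c^l$ agrees with $c^l_\kappa$ at all but fewer than $\kappa$ points of $A_\kappa$. So Lemma \ref{lm:two} applies.
\end{proof}

\begin{definition}
A {\em frame} on $X$ is a sequence $\langle\lambda_n,X_n,\mc L_n:n<\cf(\lambda)\rangle$, non-decreasing in each coordinate, such that
\begin{enumerate}[(i)]
\item the $\lambda_n$ are cardinals cofinal in $\lambda$, and $\lambda_0>\cf(\lambda)+\omega_1$;
\item $X_n\in[X]^{\le\lambda_n}$, and $\bigcup_nX_n$ is dense;
\item $\mc L_n$ is a family of at most $\lambda_n$ Lindel\"of subspaces, whose union $\Lambda_n$ satisfies $\Delta(x,\Lambda_n)>\lambda_n$ for all $x\in X_n$.
\end{enumerate}
Given a frame, we fix a transfinite enumeration $(n_\alpha,x_\alpha,i_\alpha)$ of all triples $(n,x,i)$ with $x\in X_n$ and $i<\lambda_n$, in which $n_\alpha$ is non-decreasing. Note that $|\alpha|\le\lambda_{n_\alpha}$.
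\end{definition}

\begin{lemma}\label{lm:dich}
For any frame there is $O\in\tau^+(X)$ satisfying one of the following.
\begin{enumerate}[(A)]
\item There is a sparse system in which each $A_\kappa$ is covered by fewer than $\kappa$ members of $\bigcup_n\mc L_n$, and every $U\in\tau^+(O)$ meets $A_\kappa^\circ$ for cofinally many $\kappa<\lambda$.
\item There are open sets $V_\alpha$ and sets $S_\alpha$ of size $\le\lambda_{n_\alpha}$ such that each point lies in
\[
D_\alpha=(V_\alpha\cap\Lambda_{n_\alpha})\setm S_\alpha
\]
for only finitely many $\alpha$. Moreover, for each $x\in O\cap\bigcup_nX_n$ we have $x\in V_\alpha$ whenever $x_\alpha=x$ and $n_\alpha$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $V_\alpha$ and $W_\alpha=V_\alpha\cap\Lambda_{n_\alpha}$ by recursion. Write $\sigma_\alpha=\lambda_{n_\alpha}$, and fix a large $H(\Theta)$ with a well-ordering. For an infinite cardinal $\rho<\lambda$, let $M_\alpha(\rho)$ be the Skolem hull of $\rho\cup\{X\}\cup\{W_\beta:\beta<\alpha\}$. It has size $\rho$ if $\rho\ge\sigma_\alpha$. Put $S_\alpha=X\cap M_\alpha(\sigma_\alpha)$.

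Let $\Gamma_\alpha$ be the smallest set which, for each $\rho\in\Gamma_\alpha\cup\{\sigma_\alpha\}$, contains all regular $\kappa\in M_\alpha(\rho)$ with $\rho<\kappa<\lambda$. It is generated in $\omega$ rounds, and each $\rho$ contributes at most $\rho$ cardinals, all above $\rho$. So $\Gamma_\alpha$ is sparse. If $x_\alpha$ has an open neighbourhood $V$ with
\begin{equation}\label{eq:cut}
|V\cap\Lambda_{n_\alpha}\cap M_\alpha(\kappa)|<\kappa\quad\text{for all }\kappa\in\Gamma_\alpha,
\end{equation}
let $V_\alpha$ be one. Otherwise put $V_\alpha=\emptyset$ and say that $x_\alpha$ {\em fails} at $n_\alpha$.

Suppose first that the points which fail at cofinally many $n$ are dense in some $O\in\tau^+(X)$. For regular $\kappa$ there are fewer than $\kappa$ indices $\alpha$ with $\sigma_\alpha<\kappa$. Hence $\bigcup_\alpha\Gamma_\alpha$ is sparse, and the set
\[
A_\kappa=\bigcup\{\Lambda_{n_\alpha}\cap M_\alpha(\kappa):\kappa\in\Gamma_\alpha\}
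\]
has size $\le\kappa$ and is covered by fewer than $\kappa$ members of $\bigcup_n\mc L_n$. For every $V\in\tau^+(O)$ there are cofinally many $\kappa$ with $|V\cap A_\kappa|=\kappa$, and then $\overline V$ meets $A_\kappa^\circ$. Discarding the $\kappa$ with $|A_\kappa|<\kappa$, we get (A).

Otherwise some $O\in\tau^+(X)$ contains no such point, and for (B) we need only check point-finiteness. Fix $y\in X$ and put
\[
r_\alpha(\rho)=\min\{|A|:y\in A\subs X,\ A\in M_\alpha(\rho)\}.
\]
This is non-increasing in both $\alpha$ and $\rho$.

\smallskip
{\bf Claim.} If $y\in D_\alpha$, then $r_{\alpha+1}(\rho)<r_\alpha(\rho)$ for some $\rho$.
\smallskip

Consider the $\rho\in\Gamma_\alpha\cup\{\sigma_\alpha\}$ with $y\notin M_\alpha(\rho)$; one of them is $\sigma_\alpha$. Choose such a $\rho$ for which $\kappa=r_\alpha(\rho)$ is least, and let $A$ witness this value. Then $\kappa>\rho$, since otherwise $A\subs M_\alpha(\rho)$.

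Suppose that $\nu=\cf(\kappa)<\kappa$. Then $M_\alpha(\rho)$ contains a $\nu$-sequence of smaller sets with union $A$. It follows that $\nu>\rho$, so $\nu\in\Gamma_\alpha$, and that $r_\alpha(\nu)<\kappa$. By the choice of $\rho$ we get $y\in M_\alpha(\nu)$. Thus $y=t(\bar\gamma,\bar p)$ for a Skolem term $t$, some $\bar\gamma\in\nu^{<\omega}$ and parameters $\bar p\in M_\alpha(\rho)$. But the set $X\cap\{t(\bar\eta,\bar p):\bar\eta\in\nu^{|\bar\gamma|}\}$ belongs to $M_\alpha(\rho)$, contains $y$, and has size $\le\nu<\kappa$, a contradiction.

So $\kappa$ is regular, and $\kappa\in\Gamma_\alpha$. As $A\subs M_\alpha(\kappa)$, \eqref{eq:cut} gives $|A\cap W_\alpha|<\kappa$. Since $y\in A\cap W_\alpha\in M_{\alpha+1}(\rho)$, the claim follows.

\smallskip
Now assume that $y\in D_{\alpha_j}$ for $\alpha_0<\alpha_1<\cdots$, and take $\rho_j$ from the claim. Passing to a subsequence, we may assume that the $\rho_j$ are non-decreasing. Then
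$r_{\alpha_{j+1}}(\rho_{j+1})\le r_{\alpha_j+1}(\rho_j)<r_{\alpha_j}(\rho_j)$
for all $j<\omega$, which is impossible.
\end{proof}

We turn to the colourings needed in case (A). Let $\omega<\theta<\kappa$ be regular, and let $A=\{a_\xi:\xi<\kappa\}$, enumerated without repetitions, be covered by a family $\mc K$ of fewer than $\kappa$ Lindel\"of subspaces. Write $A[\beta,\gamma)=\{a_\xi:\beta\le\xi<\gamma\}$. For $L\in\mc K$ and $\delta<\kappa$ of cofinality $\theta$ put
\[
F_{L,\delta}=L\cap\bigcap_{\beta<\delta}\overline{L\cap A[\beta,\delta)}.
\]
Call $B\subs A[0,\delta)$ {\em cofinal in $\delta$} if its set of indices is. As $L$ is Lindel\"of,
\begin{equation}\label{eq:F}
\text{if $B\subs L\cap A[0,\delta)$ is cofinal in $\delta$, then $\overline B\cap F_{L,\delta}\ne\emptyset$.}
\end{equation}

We call a space {\em $\kappa$-stable} if, for every increasing $\kappa$-sequence of its closed subsets, the interior of the union is included in one of the terms. Spaces of size $<\kappa$ are clearly $\kappa$-stable. A $\kappa$-stable space has no $\kappa$ disjoint non-empty open sets, as one sees by taking the closures of their initial unions.

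\begin{lemma}\label{lm:A}
In this situation, in a space of any size, assume that each $F_{L,\delta}$ has a dense $\kappa$-stable subspace $P_{L,\delta}$. Then there are two maps from $A\cup\bigcup_{L,\delta}P_{L,\delta}$ to $\kappa$ such that, on each open set meeting $A^\circ$, one of them takes every value $\kappa$ times.
\end{lemma}

\begin{proof}
Let $G_\beta=\bigcup_{\gamma<\kappa}\overline{A[\beta,\gamma)}$, and let $m(z)$ be the least $\beta<\kappa$ with $z\notin G_\beta$, if there is one. Consider $P=P_{L,\delta}$. The closures in $P$ of the sets $\Int_P(P\cap G_\beta)$ decrease. Since $P$ has no $\kappa$ disjoint non-empty open sets, they have a constant value $P^*$ from some $\beta(P)<\kappa$ on. By stability, for each $\beta$ there is $\gamma$ with $P^*\subs\overline{A[\beta,\gamma)}$. On the other hand, an open set that meets $P$ but not $P^*$ contains a point $z\in P$ with $\delta\le m(z)\le\beta(P)$.

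Choose a club $E\subs\kappa$ such that, whenever $\delta<\delta'$ are in $E$ and $P=P_{L,\varepsilon}$ with $\varepsilon\le\delta$, we have $\beta(P)<\delta'$ and $P^*\subs\overline{A[\delta,\delta')}$. Split the points of $E$ of cofinality $\theta$ into stationary sets $E_i$, $i<\kappa$. For $\delta\in E_i$ with successor $\delta'$ in $E$, let $c^0$ have value $i$ on $A[\delta,\delta')$, and let $c^1(z)=i$ if $\delta\le m(z)<\delta'$. Elsewhere the values are $0$.

If the open set $U$ meets $A^\circ$, then $\overline B\subs U$ for some $L\in\mc K$ and $B\in[A\cap L]^\kappa$. By \eqref{eq:F}, $U$ meets $P_{L,\delta}$ for all $\delta$ of cofinality $\theta$ in a club. If $U$ meets some $P^*$, then $c^0$ works on $U$. If not, then $c^1$ does.
\end{proof}

Next we deal with case (B). In Step 2 below, the use of maximal almost disjoint families follows \cite{JSSz2}. The filtration argument is of the type used by Erd\H os and Hajnal \cite{EH}, and combined with the revised GCH by Kojman \cite{K}.

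\begin{lemma}\label{lm:B}
Assume that some frame on $X$ satisfies (B), and that there is $\chi$ with $\cf(\lambda)+\omega_1\le\chi<\lambda$ such that
\begin{enumerate}
\item[$(*)$] if $\chi<|S|<\lambda$, then every subfamily of $[S]^{\ge\chi}$ with pairwise countable intersections has size $\le|S|$.
\end{enumerate}
Then $X$ has a $\lambda$-resolvable subspace.
\end{lemma}

\begin{proof}
Let $\tau_*$ be the finer $T_1$ topology on $X$ whose closure operator is $\cl_{\omega_1}$. If $Q$ is isodyne in $\tau_*$ and $|Q|>\omega_1$, then $T(Q)=Q$, so $Q$ is $|Q|$-resolvable by Lemma \ref{lm:T}.

By recursion, let $Y_\alpha=D_\alpha\setm\bigcup_{\beta<\alpha}Z_\beta$, let $\mc Q_\alpha$ be a maximal disjoint family of non-empty isodyne open subsets of $(Y_\alpha,\tau_*)$, and let $Z_\alpha=\bigcup\mc Q_\alpha$. Then $Z_\alpha$ is dense in $Y_\alpha$. If $Q\in\mc Q_\alpha$ has size $\le\lambda_{n_\alpha}$, give all its points the colour $i_\alpha$. Otherwise colour $Q$ so that each colour below $|Q|$ is dense in it.

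If every colour below $\lambda$ is dense in $O$, we are done. So assume that $U_0\in\tau^+(O)$ misses the colour $i^*$.

Call $B\in[X]^{\lambda_n^+}$ {\em $n$-focused} if there is a set $C_B$ of size $\le\lambda_n$ such that
\begin{enumerate}[(a)]
\item the closure of each uncountable subset of $B$ meets $C_B$;
\item $C_B\subs\cl_{\omega_1}(B\setm R)$ whenever $|R|\le\lambda_n$.
\end{enumerate}

\smallskip
{\bf Step 1.} For each $U\in\tau^+(U_0)$ and all large enough $n$ there is an $n$-focused set whose closure lies in $U$.
\smallskip

Pick $x\in U\cap\bigcup_nX_n$. For all large $n$, the triple $(n,x,i^*)$ has an index $\alpha$, and $x\in V_\alpha$. Fix such an $n$. Call a set {\em small} if it has size $\le\lambda_n$, and {\em large} otherwise. As $U$ misses $i^*$, it meets no member of $\mc Q_\alpha$. Hence $U\cap D_\alpha\subs\bigcup_{\beta<\alpha}Z_\beta$. For the same reason, $U$ meets only small members of $\mc Q_\beta$ for $\beta<\alpha$.

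Take a closed neighbourhood $N\subs U\cap V_\alpha$ of $x$. Let $m\le n$ be least with $N\cap\Lambda_m$ large, and choose $L\in\mc L_m$ with $N\cap L$ large. The set
\[
S=\bigcup_{\beta\le\alpha}S_\beta\cup\bigcup_{m'<m}(N\cap\Lambda_{m'})
\]
is small. Let $I=\{\beta<\alpha:n_\beta\ge m\}$. A point $y\in(N\cap L)\setm S$ lies in $D_\alpha$, and for $\beta<\alpha$ it lies in $D_\beta$ exactly if $\beta\in I$ and $y\in V_\beta$. So $\{\beta\in I:y\in V_\beta\}$ is finite, and it has the same value $t$ for a large set of points $y$. Consequently
\[
F=(N\cap L)\setm\bigcup\{V_\beta:\beta\in I\setm t\}
\]
is large and Lindel\"of, and $F\subs S\cup\bigcup_{\beta\in t}Z_\beta$.

Among the large closed subsets of $(F,\tau_*)$ choose one, $F_1$, that is covered by $S$ together with as few of the sets $Z_\beta$, $\beta\in t$, as possible. One of these, $Z_\beta$, has large intersection with $F_1$. So there is $B\subs F_1\cap Z_\beta$ of size $\lambda_n^+$ with at most one point in each member of $\mc Q_\beta$. The derived set $C$ of $B$ in $(F,\tau_*)$ is closed there, lies in $F_1$, and misses $Z_\beta$. By minimality, $C$ is small.

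Each subset of $B$ of size $\omega_1$ has a complete accumulation point in $F$, and this point is in $C$. For each $z\in C$ that violates (b), choose a small $R_z$ with $z\notin\cl_{\omega_1}(B\setm R_z)$. Remove $z$ from $C$ and $R_z$ from $B$. What remains of $B$ is $n$-focused, and its closure lies in $N$.

\smallskip
{\bf Step 2.} $U_0$ is $\lambda$-resolvable.
\smallskip

For each $n$ with $\lambda_n>\chi$, let $\mc B_n$ be a maximal family of $n$-focused sets with pairwise countable intersections. A {\em task} is a tuple $j=(n,B,z,i)$ with $B\in\mc B_n$, $z\in C_B$ and $i<\lambda_n$. By (b) we may choose sets $T(j,\xi)\in[B]^{\le\omega_1}$, for $\xi<\chi^+$, such that $z\in\overline{T(j,\xi)}$ and all the sets chosen for the same $(n,B)$ are pairwise disjoint. Put $B_j=\bigcup_\xi T(j,\xi)$.

For fixed $n$ the sets $B_j$ have pairwise countable intersections. So by $(*)$, for any $S\in[X]^{<\lambda}$ there are at most $|S|+\chi^+$ tasks $j$ with $|B_j\cap S|\ge\chi$. As $X$ is the union of $\cf(\lambda)$ such sets $S$, there are at most $\lambda$ tasks.

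We show the following by induction on $|J|$: if $J$ is a set of tasks and $\Xi_j\in[\chi^+]^{\chi^+}$ for $j\in J$, then there are $\xi_j\in\Xi_j$ such that the sets $T(j,\xi_j)$ are pairwise disjoint. For $|J|\le\chi^+$ we simply choose them one at a time.

Let $|J|=\rho>\chi^+$, and write $B[J']=\bigcup_{j\in J'}B_j$. Express $J$ as a continuous increasing union of sets $J_\eta$, $\eta<\rho$, such that $J_0=\emptyset$, $|J_\eta|\le|\eta|+\chi^+$, and $J_{\eta+1}$ contains every $j\in J$ with $|B_j\cap B[J_\eta]|\ge\chi$. Suppose that $\eta$ is zero or a limit and $j\in J_{\eta+\omega}\setm J_\eta$. Then $B_j\cap B[J_\eta]$ is an increasing union of sets of size $<\chi$, so it has size $\le\chi$. Remove from $\Xi_j$ the at most $\chi$ indices $\xi$ for which $T(j,\xi)$ meets $B[J_\eta]$. Applying the inductive hypothesis to each $J_{\eta+\omega}\setm J_\eta$ completes the induction.

Make such a choice for the set of all tasks, and let $H_i$ be the union of the sets $T(j,\xi_j)$ over the tasks with last coordinate $i$. Given $i<\lambda$ and $U\in\tau^+(U_0)$, Step 1 provides $n$ with $\lambda_n>\max(i,\chi)$ and an $n$-focused set with closure in $U$. This set has uncountable intersection with some $B\in\mc B_n$. By (a), $U$ meets $C_B$, and $C_B\subs\overline{H_i}$. So the disjoint sets $H_i\cap U_0$ are dense in $U_0$.
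\end{proof}

The last lemma of this section produces frames. Let $Q_\sigma$ be the set of points $z$ that lie in a Lindel\"of subspace $L$ with $\Delta(z,L)>\sigma$.

\begin{lemma}\label{lm:frame}
Let $X$ be Lindel\"of-generated, with $\Delta(X)=\lambda$ and $T(X)=\emptyset$. Then $X=\cl_\sigma(Q_\sigma)$ for every infinite $\sigma<\lambda$. Hence $X$ has a frame.
\end{lemma}

\begin{proof}
Given $x$ and $\sigma$, choose $R\in[X]^{<\lambda}$ with $x\notin\cl_\sigma(X\setm R)$, and put $Z=\cl_\sigma((X\setm R)\cup Q_\sigma)$. Let $L$ be Lindel\"of and $z\in L\cap\overline{Z\cap L}$. Either $z\in Q_\sigma$ or $\Delta(z,L)\le\sigma$, and in both cases $z\in Z$. So $Z$ is closed. It is also dense, whence $x\in Z$, and therefore $x\in\cl_\sigma(Q_\sigma)$.

Now take $\lambda_n$ and $X_n$ as in (i) and (ii). For each $m$ and $x\in X_m$, fix at most $\lambda_m$ points of $Q_{\lambda_m}$ having $x$ in their closure, together with their Lindel\"of witnesses. Let $\mc L_n$ consist of the witnesses chosen for all $m\le n$.
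\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sing}]
Again it is enough to find a $\lambda$-resolvable subspace. By Lemma \ref{lm:T} we may assume that $T(X)$ is nowhere dense and then, removing its closure, that it is empty. Take a frame and apply Lemma \ref{lm:dich}. We may assume that $\chi\ge\cf(\lambda)+\omega_1$.

Condition $(*)$ holds, because sets with countable intersection cannot include the same member of a dense family in $[S]^\theta$. So Lemma \ref{lm:B} settles case (B).

In case (A), consider $A=A_\kappa$ with $\kappa>\chi^+$. As $\mc D(\rho,\theta)$ is monotone in $\rho$, there is a single uncountable regular $\theta\le\chi$ with $\mc D(\rho,\theta)<\kappa$ for all $\rho<\kappa$. Given $L$ and $\delta$, take a dense family of size $<\kappa$ in $[L\cap A[0,\delta)]^\theta$. For each of its members $B$ that is cofinal in $\delta$, pick a point of $\overline B\cap F_{L,\delta}$. These points form a set $P_{L,\delta}$ of size $<\kappa$.

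An open set that meets $F_{L,\delta}$ includes a subset of $L\cap A[0,\delta)$ of order type $\theta$ cofinal in $\delta$, and hence includes one of these sets $B$. By regularity, $P_{L,\delta}$ is dense in $F_{L,\delta}$. So Lemma \ref{lm:A} gives two maps on a set of size $\kappa$, and Lemma \ref{lm:glue} with $\mu=\lambda$ finishes the proof.
\end{proof}

\section{Spaces of cardinality $\aleph_\omega$}

At the first singular cardinal the arithmetic assumption can be removed. In this section $\lambda=\aleph_\omega$.

\begin{theorem}\label{tm:ao}
If $X$ is Lindel\"of-generated and $|X|=\Delta(X)=\aleph_\omega$, then $X$ is $\aleph_\omega$-resolvable.
\end{theorem}

By Theorem \ref{tm:rao} it suffices to prove $\omega_k$-resolvability by induction on $k$. The case $k=0$ is in Theorem \ref{tm:jss}. So fix $k$, assume that all such spaces are $\omega_k$-resolvable, and put $\mu=\omega_{k+1}$.

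Call a space {\em $\mu$-scattered} if it has no non-empty subspace $Y$ with $\Delta(Y)\ge\mu$. We first treat spaces built from $\mu$-scattered Lindel\"of sets, and then show that a counterexample has no other Lindel\"of subspaces. Both parts split according to whether the following statement holds.
\begin{enumerate}
\item[(S)] There are cardinals $\omega<\theta<\lambda$ and $\chi<\lambda$ such that every almost disjoint subfamily of $[\theta]^\theta$ has size $\le\chi$.
\end{enumerate}
Here almost disjoint means that the intersections have size $<\theta$.

Suppose that (S) holds. We may take $\chi\ge\theta+\mu$. For $\chi\le|S|<\lambda$, the cofinality of $([S]^\theta,\subs)$ is at most $|S|$, so almost disjoint subfamilies of $[S]^\theta$ have size $\le|S|$. In particular $(*)$ holds. Moreover, in the setting of Lemma \ref{lm:A} with this $\theta$ and $\chi<\kappa<\lambda$,
\begin{equation}\label{eq:cc}
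\text{$F_{L,\delta}$ has no $\kappa$ disjoint non-empty open subsets.}
\end{equation}
Indeed, otherwise there are $\kappa$ open sets meeting $F_{L,\delta}$ whose closures have disjoint traces on it. In each of them choose a subset of $L\cap A[0,\delta)$ of order type $\theta$ cofinal in $\delta$. By \eqref{eq:F} these $\kappa$ sets are almost disjoint, which is impossible.

If (S) fails, then for all uncountable $\nu,\rho<\lambda$ there are $\rho$ pairwise eventually different functions from $\nu$ to $\nu$, namely the increasing enumerations of almost disjoint sets. This gives another source of colourings.

\begin{lemma}\label{lm:split}
Assume that (S) fails, $\mu^{+4}\le\kappa<\lambda$, $|X|\le\lambda$, and $h$ is a partial map from $X$ to $\kappa$. Then there is $c:\kappa\to\mu$ that takes every value $\kappa$ times on $h[U]$ whenever the open set $U$ includes a $\mu$-scattered Lindel\"of set $L$ with $|h[L]|=\kappa$.
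\end{lemma}

\begin{proof}
Call an uncountable cardinal $\nu<\lambda$ {\em wide} if, for any $\lambda$ functions from $\nu$ to $\nu$, there is one that exceeds each of them on a stationary set.

\smallskip
{\bf Step 1.} Let $\theta>\omega$, and assume that $\nu=\theta^+<\lambda$ is not wide. Then for any $\lambda$ partial functions from $\nu$ to $\theta$ with domains of size $\nu$, some $f:\nu\to\theta$ exceeds each of them at $\nu$ points.
\smallskip

Since we can take countable suprema, the failure of wideness is witnessed by a family $\mc F$ of fewer than $\lambda$ increasing functions. So every function from $\nu$ to $\nu$ is bounded on a club by a member of $\mc F$. We now use an argument of Cummings and Shelah \cite{CS}. Given $f:\nu\to\nu$, let $E_0$ be the club of its closure points. Choose $g_j\in\mc F$ and clubs $E_{j+1}\subs E_j$, for $j<\omega$, with $g_j(\delta)\ge\min(E_j\setm(\delta+1))$ on $E_{j+1}$. For $\xi\ge\min\bigcap_jE_j$, the ordinals $\delta_j=\max(E_j\cap(\xi+1))$ satisfy $\delta_j=\delta_{j+1}$ for some $j$. Then
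\[
g_j(\xi)\ge g_j(\delta_j)\ge\min(E_j\setm(\xi+1))>f(\xi).
\]
As $[\mc F]^\omega$ has cofinality $<\lambda$, we get an eventually dominating family of size $<\lambda$.

It follows that for each $\rho<\lambda$ there are $\rho$ eventually different functions that are eventually below a single one. Hence there are $\rho$ eventually different functions from $\nu$ to $\theta$. Any $\theta$ of these are pairwise different at all large enough points. So fewer than $\theta$ of them are eventually bounded by a given partial function into $\theta$ with unbounded domain. This proves the assertion for fewer than $\lambda$ partial functions, and a countable supremum handles $\lambda$ of them.

\smallskip
{\bf Step 2.} If $\mu^{+3}\le\nu<\lambda$, then for any $\lambda$ sets $R\in[\nu]^\nu$ there is $c:\nu\to\mu$ that maps each of them onto $\mu$.
\smallskip

For any wide $\nu\ge\mu$ this follows from Lemma \ref{lm:int}. So let $\nu=\nu_1^+=\nu_2^{++}$ not be wide. Step 1, applied to the constant functions on the sets $R$, gives $f_1:\nu\to\nu_1$ such that each set
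\[
T_R=\{\delta<\nu_1:|R_\delta|=\nu\},\quad\text{where }R_\delta=R\cap f_1^{-1}\{\delta\},
\]
is unbounded. If $\nu_1$ is wide, compose $f_1$ with a map that is onto on each $T_R$.

Otherwise, using Step 1 first at $\nu$ and then at $\nu_1$, we find $f_2:\nu\to\nu_2$ that is unbounded on every $R_\delta$ with $\delta\in T_R$. By Step 1 at $\nu_1$ we then choose $g_i:\nu_1\to\nu_2$ for $i<\mu$, non-decreasing in $i$, such that for all $R$ and $i$ there is $\delta\in T_R$ with $g_{i+1}(\delta)>\min(f_2[R_\delta]\setm g_i(\delta))$. Put $c(\xi)=i$ if $g_i(f_1(\xi))\le f_2(\xi)<g_{i+1}(f_1(\xi))$.

\smallskip
{\bf Step 3.} We now prove the lemma. Consider the triples $(B,L,C)$ where $L$ is Lindel\"of, $B\in[L]^\kappa$, $h$ is defined and one-to-one on $B$, and $C=B^\circ\cap L$ has size $<\mu$. Fix a maximal family $\mc T$ of such triples with pairwise disjoint sets $C$. Then $|\mc T|\le\lambda$.

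Each $L$ as in the lemma occurs in such a triple. To see this, take $B\in[L]^\kappa$ on which $h$ is one-to-one, and intersect it with a suitable neighbourhood of a point $z\in B^\circ\cap L$ with $\Delta(z,B^\circ\cap L)<\mu$. So by maximality it suffices to deal with the open sets $U$ that meet $C$ for some $(B,L,C)\in\mc T$. Note that
\begin{equation}\label{eq:away}
\text{if $F$ is closed and $C\not\subs F$, then $\overline{B'}\cap F=\emptyset$ for some $B'\in[B]^\kappa$.}
\end{equation}

Suppose that $\kappa$ is wide, and let $g\in\mc G_\kappa$. We define $g_j$ for $j\le\mu$, non-decreasing in $j$, with $g_0=g$ and suprema at limits. Put $F_j=C_h(g,g_j)$. For each triple in $\mc T$ with $C\not\subs F_j$ take $B'$ from \eqref{eq:away}, and choose $g_{j+1}$ so that all the sets $h[B']$ hit $(g,g_{j+1})$. Then \eqref{eq:hit}, applied to $h\restriction B'$, gives a point of $C\cap F_{j+1}\setm F_j$. As $|C|<\mu$, we end up with $C\subs F_\mu$ for all triples. Thus Lemma \ref{lm:int} applies to the sets $h[U]$.

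Suppose that $\kappa=\theta^+$ is not wide. We define $f_j:\kappa\to\theta$ for $j\le\mu$ in the same manner. For each triple and each $\varepsilon<\theta$, let $F_j$ be the closed set of points $z$ with
\[
\Delta(z,\{y\in B:f_j(h(y))>\varepsilon\})=\kappa.
\]
If $C\not\subs F_j$, take $B'$ from \eqref{eq:away}. By Step 1 we can make $f_{j+1}$ exceed $\varepsilon$ at $\kappa$ points of $h[B']$, in all these cases at once. Again $C\cap F_j$ grows, so $C\subs F_\mu$ for all triples and all $\varepsilon$.

Put $B_\varepsilon=\{y\in B:f_\mu(h(y))=\varepsilon\}$, and $T_z=\{\varepsilon:\Delta(z,B_\varepsilon)=\kappa\}$ for $z\in C$. If $U$ meets $C$, choose an open $V$ meeting $C$ with $\overline V\subs U$. Then $|V\cap B_\varepsilon|=\kappa$ for $\theta$ many $\varepsilon$, and each such $\varepsilon$ is in $T_z$ for some $z\in C\cap U$. Hence $|T_z|=\theta$ for some $z\in C\cap U$. By Step 2 there is $c':\theta\to\mu$ that is onto on every $T_z$ of size $\theta$. Then $c=c'\circ f_\mu$ is as required.
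\end{proof}

We also note a consequence of (B). For an infinite $\kappa<\lambda$ put
\[
h_\kappa(y)=\max\big(\{0\}\cup\{i_\alpha:y\in D_\alpha,\ i_\alpha<\kappa\}\big).
\]
Let $x\in O\cap X_n$ and $Y\subs\Lambda_n$ with $\Delta(x,Y)=\lambda$. As the sets $S_\alpha$ have size $<\lambda$,
\begin{equation}\label{eq:h}
\text{$h_\kappa$ is unbounded on $N\cap Y$ for every neighbourhood $N$ of $x$.}
\end{equation}

\begin{lemma}\label{lm:scat}
Let $|X|=\lambda$ and $\nu<\lambda$. Assume that for a dense set of points $x$ there is a family $\mc K_x$ of at most $\nu$ $\mu$-scattered Lindel\"of subspaces with $\Delta(x,\bigcup\mc K_x)=\lambda$. Then $X$ has a $\mu$-resolvable subspace.
\end{lemma}

\begin{proof}
Take a frame in which the $X_n$ consist of such points and $\mc L_n=\bigcup_{x\in X_n}\mc K_x$. Apply Lemma \ref{lm:dich}.

Assume (S). Then Lemma \ref{lm:B} settles case (B). In case (A), each $F_{L,\delta}$ has a disjoint family of open subsets of size $<\mu$ with dense union. By \eqref{eq:cc} this union has size $<\kappa$ when $\kappa>\chi$. So Lemmas \ref{lm:A} and \ref{lm:glue} apply.

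Assume that (S) fails. In case (A), apply Lemma \ref{lm:split} to a bijection $A_\kappa\to\kappa$ for each large $\kappa$, and then use Lemma \ref{lm:glue}. In case (B), fix $\kappa<\lambda$ above $\nu+\mu^{+4}$. By \eqref{eq:h}, every $U\in\tau^+(O)$ includes a closed set $N$ such that $h_\kappa$ is unbounded on $N\cap L$ for some $L\in\bigcup_n\mc L_n$. So Lemma \ref{lm:split}, applied to $h_\kappa$, shows that $O$ is $\mu$-resolvable.
\end{proof}

By Theorem \ref{tm:el}, the inductive step will be complete once we refute the following assumption, which is in force from here on:
\begin{center}
{\em $X$ is Lindel\"of-generated, $|X|=\Delta(X)=\lambda$,\\ and $X$ has no $\mu$-resolvable subspace.}
\end{center}
Theorem \ref{tm:reg} and the inductive hypothesis give, for Lindel\"of $K\subs X$,
\begin{equation}\label{eq:thick}
\text{if $\Delta(K)\ge\mu$, then $\Delta(K)=\lambda$ and $K$ is $\omega_k$-resolvable.}
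\end{equation}
In particular, a Lindel\"of subspace with no $\omega_k$-resolvable subspace is $\mu$-scattered.

We call a non-empty space {\em $\nu$-monotone} if it has a map into $\nu$ that is unbounded on every non-empty open set. These are the monotonically $\nu$-resolvable spaces of Soukup and Stanley \cite{SS}. A {\em $\nu$-chain} is an increasing $\nu$-sequence of closed nowhere dense sets with dense union. A non-empty space with a $\nu$-chain is $\nu$-monotone, and for regular $\nu$ the union $Y$ of the chain has $\Delta(Y)\ge\nu$.

\begin{lemma}\label{lm:chain}
Let $\mu\le\nu<\lambda$, and let the Lindel\"of set $K\subs X$ have a $\nu$-chain whose union $Y$ satisfies $\Delta(Y)>\mu$. Then there are $U\in\tau^+(K)$ and disjoint sets $H_i\subs K$ for $i<\nu$, each empty or $\omega_k$-resolvable, such that every $V\in\tau^+(U)$ meets $\nu$ of them.
\end{lemma}

\begin{proof}
We work in $K$. Let $\langle Z_i:i<\nu\rangle$ be the chain, and let $R_i$ be the union of the $\omega_k$-resolvable subspaces of $Z_i$. If $\bigcup_iR_i$ is dense in some $U\in\tau^+(K)$, put $H_i=R_i\setm\overline{\bigcup_{j<i}R_j}$. Given $V\in\tau^+(U)$ and $j<\nu$, the least $i$ for which $R_i$ meets $V\setm Z_j$ is above $j$, and $V$ meets $H_i$.

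Otherwise $Y$ has a non-empty isodyne open subset $Y'$ missing every $R_i$. Put $\rho=|Y'|$, so $\rho>\mu$ and $\rho\ge\nu$. Each point of $Y'$ has arbitrarily small closed neighbourhoods $N$ with $N\cap Y\subs Y'$. For these, the sets $N\cap Z_i$ are Lindel\"of and $\mu$-scattered. So $\rho<\lambda$ by Lemma \ref{lm:scat}.

As $Y'$ is not $\rho$-resolvable, Lemma \ref{lm:col} lets us choose such an $N$ with $|N\cap Z_i|<\rho$ for all $i$. Then $\rho=\nu$. Apply Lemma \ref{lm:A} with $\kappa=\nu$, $\theta=\omega_1$, $A=N\cap Y$ and $\mc K=\{N\}$. This is possible because each $F_{N,\delta}$ lies in some $N\cap Z_i$. Since $\Int N\subs A^\circ$, Lemma \ref{lm:two} gives a $\nu$-resolvable subspace, a contradiction.
\end{proof}

The next lemma is a stepping-down argument in the spirit of Kunen and Prikry \cite{KP} and of \cite{SS}, with the Lindel\"of property in place of a chain condition. We use forcing only as a language for maximal disjoint families of open sets. Two known results are needed.
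\begin{itemize}
\item (Todorcevic \cite[Section 9.1]{T}) For regular $\theta$ there is $\varrho:[\theta^+]^2\to\theta$ such that $|\{\xi<\eta:\varrho(\xi,\eta)\le i\}|<\theta$ for all $\eta<\theta^+$ and $i<\theta$, and $\varrho(\xi,\eta)\le\max\{\varrho(\xi,\beta),\varrho(\eta,\beta)\}$ whenever $\xi<\eta<\beta$.
\item (Shelah \cite[VII, Lemma 4.9]{Sh1}) If $\rho$ is regular and $\rho^+$ remains a cardinal in a generic extension, then $\cf(\rho)=\cf(|\rho|)$ holds in that extension.
\end{itemize}

\begin{lemma}\label{lm:tame}
No Lindel\"of subspace of $X$ is $\nu$-monotone for a cardinal $\nu$ with $\mu<\nu<\lambda$.
\end{lemma}

\begin{proof}
Let $\nu=\theta^+$ be the least counterexample, witnessed by $h:K\to\nu$. We work in $K$, which we may replace by any non-empty regular closed subset.

First we arrange that $K$ has a $\nu$-chain. Put $F(\beta,\gamma)=\overline{h^{-1}[\beta,\gamma)}$ and $O_\beta=\bigcup_{\gamma<\nu}\Int F(\beta,\gamma)$. If some $O_\beta$ is not dense, the sets $F(\beta,\gamma)$ trace a $\nu$-chain on a regular closed set missing $O_\beta$. If all $O_\beta$ are dense, their complements form a $\nu$-chain. For otherwise $\overline V\subs\bigcap_\beta O_\beta$ for some $V\in\tau^+(K)$. As $\overline V$ is Lindel\"of, for each $\beta$ there would be $\gamma$ with $V\subs F(\beta,\gamma)$, and $V$ would be $\nu$-resolvable.

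So Lemma \ref{lm:chain} provides $U$ and $\langle H_\beta:\beta<\nu\rangle$.

Call an indexed family of sets, labelled by ordinals below $\theta$, {\em unbounded} if for some $U'\in\tau^+(K)$ every $V\in\tau^+(U')$ meets members with arbitrarily large labels. We claim that no labelled family of either of the following kinds is unbounded:
\begin{enumerate}[(a)]
\item a disjoint family of $\omega_k$-resolvable sets;
\item the union of fewer than $\theta$ disjoint families of open sets.
\end{enumerate}
If $\theta>\mu$, send each point to the supremum of the labels of the members containing it. This would make $\overline{U'}$ $\theta$-monotone, against the minimality of $\nu$. If $\theta=\mu$, we use the stepping-up argument of \cite{JSSz1}. In (a), colour a member with label $i$ so that all colours $\le i$ are dense in it; this would make $U'$ $\mu$-resolvable. Case (b) reduces to (a): by \eqref{eq:thick}, $K$ has $\omega_k$ disjoint dense $\omega_k$-resolvable subsets, and we intersect each of the families with a different one of them.

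Now force with $\tau^+(U)$, ordered by inclusion. Shrinking $U$, we may assume that it forces one of the following cases.

\smallskip
{\bf Case 1.} $\nu$ remains a cardinal.

Fix $\xi<\nu$, and label $H_\beta$ by $\varrho(\xi,\beta)$ for $\beta>\xi$. By (a), for densely many $V$ there is $i<\theta$ such that $\varrho(\xi,\beta)\le i$ whenever $\beta>\xi$ and $H_\beta$ meets $V$. In the extension, let $\Sigma_i$ be the set of those $\xi$ for which some $V$ in the generic filter has this property with the bound $i$. Then $\nu=\bigcup_{i<\theta}\Sigma_i$. If $\xi<\eta$ are in $\Sigma_i$, a common witness $V$ meets some $H_\beta$ with $\beta>\eta$, so $\varrho(\xi,\eta)\le i$. Hence each $\Sigma_i$ has order type $\le\theta$. This collapses $\nu$, a contradiction.

\smallskip
{\bf Case 2.} $\theta$ does not remain regular.

We may assume that $U$ forces $\dot g:\sigma\to\theta$ to be cofinal, for a fixed $\sigma<\theta$. For each $j<\sigma$ take a maximal disjoint family of open sets deciding $\dot g(j)$, labelled by the decided values. Their union is unbounded, contradicting (b).

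\smallskip
{\bf Case 3.} $\theta$ remains regular and $\nu$ is collapsed.

Then every $V\in\tau^+(U)$ has $\nu$ disjoint non-empty open subsets, so its dense subsets have size $\ge\nu>\mu$. By Lemma \ref{lm:chain} and (a), no such $\overline V$ has a $\theta$-chain. In other words,
\begin{equation}\label{eq:nwd}
\parbox{0.8\textwidth}{every increasing $\theta$-sequence of nowhere dense subsets of $U$ has nowhere dense union.}
\end{equation}

Suppose that some condition preserves a cardinal between $\nu$ and $\lambda$. We may assume that $U$ forces $\rho^+$ to be the least such cardinal. Then $\rho>\theta$ is regular, and $U$ forces $|\rho|=\theta$. By Shelah's lemma there is a name $\dot g$ for an increasing cofinal map from $\theta$ to $\rho$. For $i<\theta$, let $Z_i$ be the set of points of $U$ having no neighbourhood that forces $\dot g(i)\le b$ for a fixed $b<\rho$. These sets are nowhere dense and increasing. By \eqref{eq:nwd} there is $V\in\tau^+(U)$ with $\overline V\subs U\setm\bigcup_iZ_i$. As $\overline V$ is Lindel\"of, $V$ forces a fixed bound $b_i<\rho$ on each $\dot g(i)$. But $\sup_ib_i<\rho$, a contradiction.

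So $U$ forces $|\lambda|=\theta$. Let $\dot g$ name a map of $\theta$ onto $\lambda$. For $j<\theta$ let $\mc A_j$ be a maximal disjoint family of open sets deciding $\dot g(j)$. Let $E_{i,\alpha}$ be the union, over $j<i$, of the members of $\mc A_j$ that force $\dot g(j)=\alpha$. Put
\[
T(x,i)=\{\alpha<\lambda:x\in\overline{E_{i,\alpha}}\},\qquad Y_i=\{x\in U:|T(x,i)|=\lambda\}.
\]
Let $V\in\tau^+(U)$ and $a\in[\lambda]^\omega$. As $\theta$ remains regular, there are $V'\in\tau^+(V)$ and $i<\theta$ such that $V'$ forces $a\subs\dot g[i]$. Then $a\subs T(x,i)$ for all $x\in V'$.

However, for any $\lambda$ subsets of $\lambda$ of size $<\lambda$ there is a countable set included in none of them. Indeed, choose its $n$-th point outside those among the first $\omega_n$ sets that have size $\le\omega_n$. So $V$ meets some $Y_i$. By \eqref{eq:nwd}, one of the increasing sets $Y_i$ is somewhere dense. For this $i$, a recursion of length $\lambda$ gives $c:\lambda\to\theta$ that is onto on $T(x,i)$ for every $x\in Y_i$. For $j<i$, label a member of $\mc A_j$ that forces $\dot g(j)=\alpha$ by $c(\alpha)$. This family is unbounded, contradicting (b).
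\end{proof}

\begin{lemma}\label{lm:allscat}
Every Lindel\"of subspace of $X$ is $\mu$-scattered.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:thick} gives a Lindel\"of $K\subs X$ with $\Delta(K)=\lambda$. We work in $K$ and contradict Lemma \ref{lm:tame}.

Assume (S), and apply Lemma \ref{lm:dich} to a frame with $\mc L_n=\{K\}$. In case (B), $\overline O$ is $\mu^+$-monotone by \eqref{eq:h}.

In case (A), we claim that each $F=F_{K,\delta}$ is $\kappa$-stable if $\kappa>\chi$. Let $\langle C_\gamma:\gamma<\kappa\rangle$ be an increasing sequence of closed subsets of $F$, and let $I$ be the interior in $F$ of their union. Then $\bigcup_\gamma\Int_FC_\gamma$ is dense in $I$, for otherwise a non-empty regular closed subset of $F$ would have a $\kappa$-chain. By \eqref{eq:cc} a single $\Int_FC_\gamma$ is dense in $I$, which proves the claim. So Lemma \ref{lm:A} gives two maps for each large $\kappa$ in the sparse system. Send each point to the supremum of those of its countably many values that are below $\mu^+$. This map shows that $\overline O$ is $\mu^+$-monotone.

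Now assume that (S) fails, and put $\kappa=\mu^{++}$. Let $\theta=\mu^+$ if for each $\rho<\lambda$ there are $\rho$ eventually different functions from $\kappa$ to $\mu^+$, and let $\theta=\kappa$ otherwise. In both cases there are eventually different families in ${}^\kappa\theta$ of every size below $\lambda$, and there is $\rho_0<\lambda$ such that no such family of size $\rho_0$ has a pointwise bound in ${}^\kappa\theta$.

Split $K$ into countably many pieces of size $<\lambda$. Choose $\varphi_y\in{}^\kappa\theta$ for $y\in K$, eventually different within each piece, and put $f_\zeta(y)=\varphi_y(\zeta)$. Every non-empty open set contains $\rho_0$ points of one piece, so some $f_\zeta$ is unbounded on it.

For $f:K\to\theta$, let $Z(f)$ be the closed set of points on all of whose neighbourhoods $f$ is unbounded. By Lemma \ref{lm:tame} it is nowhere dense. Taking suprema, we see that the union of fewer than $\theta$ such sets is nowhere dense too. On the other hand, $f$ is bounded on each Lindel\"of set missing $Z(f)$, so $\bigcup_{\zeta<\kappa}Z(f_\zeta)$ is dense. Thus the least number $\nu$ of sets $Z(f_\zeta)$ with somewhere dense union is $\mu^+$ or $\mu^{++}$. The closures of their initial unions trace a $\nu$-chain on a non-empty regular closed set, a contradiction.
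\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:ao}]
It remains to refute our standing assumption. By Lemma \ref{lm:T}, $T(X)$ is nowhere dense. By Lemmas \ref{lm:allscat} and \ref{lm:scat}, so is the set of points $z$ with $\Delta(z,L)=\lambda$ for some Lindel\"of $L$. Passing to an open subspace, we may assume that both sets are empty. Then, by regularity, each $z\in Q_\sigma$ lies in a Lindel\"of set $L$ with $\sigma<|L|=\Delta(z,L)<\lambda$.

Write $X$ as an increasing union of sets $X_n$ of size $\omega_n$. By Lemma \ref{lm:frame}, $X_n$ lies in the closure of at most $\omega_n$ points $z\in Q_{\omega_n}$. For each $n$ and each of these points choose $L$ as above, with $\sigma=\omega_n$. For each size $\kappa$ that occurs, fewer than $\kappa$ of the chosen sets have size $\kappa$. Let $A_\kappa$ be their union.

The sets $A_\kappa$ form a sparse system, and every $U\in\tau^+(X)$ includes a Lindel\"of subspace of $A_\kappa$ of size $\kappa$ for cofinally many $\kappa<\lambda$. By Lemmas \ref{lm:col} and \ref{lm:glue}, $X$ has a $\mu$-resolvable subspace. This contradiction completes the induction.
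\end{proof}

Theorems \ref{tm:reg}, \ref{tm:sing} and \ref{tm:ao} together prove Theorem \ref{tm:main}.

\begin{thebibliography}{99}

\bibitem{BR} K. P. S. Bhaskara Rao, {\em On $\aleph$-resolvability}, Questions Answers Gen. Topology 37 (2019).

\bibitem{CS} J. Cummings and S. Shelah, {\em Cardinal invariants above the continuum}, Ann. Pure Appl. Logic 75 (1995), 251--268.

\bibitem{El} A. G. El'kin, {\em On the maximal resolvability of products of topological spaces}, Soviet Math. Dokl. 10 (1969), 659--662.

\bibitem{EH} P. Erd\H os and A. Hajnal, {\em On a property of families of sets}, Acta Math. Acad. Sci. Hungar. 12 (1961).

\bibitem{F} M. A. Filatova, {\em Resolvability of Lindel\"of spaces}, J. Math. Sci. 146 (2007), 5603--5607.

\bibitem{FO} M. A. Filatova and A. V. Osipov, {\em On resolvability of Lindel\"of generated spaces}, arXiv:1712.00803.

\bibitem{JSSz1} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, {\em Regular spaces of small extent are $\omega$-resolvable}, arXiv:1311.1719.

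\bibitem{JSSz2} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, {\em On the resolvability of Lindel\"of-generated and (countable extent)-generated spaces}, arXiv:1804.03019.

\bibitem{K} M. Kojman, {\em Splitting families of sets in ZFC}, arXiv:1209.1307.

\bibitem{KP} K. Kunen and K. Prikry, {\em On descendingly incomplete ultrafilters}, J. Symbolic Logic 36 (1971), 650--652.

\bibitem{L1} A. E. Lipin, {\em Resolvability and complete accumulation points}, arXiv:2301.12748.

\bibitem{L2} A. E. Lipin, {\em Resolvability of feebly compact and countably compact spaces}, arXiv:2612.46217.

\bibitem{Pa} O. Pavlov, {\em On resolvability of topological spaces}, Topology Appl. 126 (2002), 37--47.

\bibitem{Py} E. G. Pytkeev, {\em On maximally resolvable spaces}, Proc. Steklov Inst. Math. 154 (1984), 225--230.

\bibitem{RS} D. Raghavan and S. Shelah, {\em Two results on cardinal invariants at uncountable cardinals}, arXiv:1801.09369.

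\bibitem{Sh1} S. Shelah, {\em Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh2} S. Shelah, {\em The generalized continuum hypothesis revisited}, Israel J. Math. 116 (2000), 285--321.

\bibitem{SS} L. Soukup and A. Stanley, {\em Resolvability in c.c.c.\ generic extensions}, arXiv:1702.00326.

\bibitem{T} S. Todorcevic, {\em Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
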